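# Fat Lie theory in any number of terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obster proved that VB-groupoids, abstract 2-term representations up to homotopy (ruths) and fat extensions of a Lie groupoid form equivalent categories. We extend this theorem to any number of terms, over any higher Lie groupoid, where it separates into two equivalences. VB-$n$-groupoids are equivalent to fat $n$-extensions, and abstract $(n+1)$-term ruths are anti-equivalent to reduced fat $n$-extensions. We then compare the two. A VB-$n$-groupoid comes from a ruth exactly when it has a cleavage, with no normality or flatness assumption, and it is always a direct summand of one that does. For $n\ge2$ there is in general no equivalence of categories between VB-$n$-groupoids and abstract ruths.

## Introduction

Two-term representations up to homotopy [AC] of a Lie groupoid correspond to VB-groupoids [GM, HO]. Obster [O] added a third model. A VB-groupoid over $G$ has a fat groupoid, which is an extension of $G$ acting strictly on the core complex. His main theorem says that this construction is an equivalence onto a category of *fat extensions*. He asks for versions with more terms, and conjectures a Serre–Swan correspondence between higher vector bundles and abstract ruths.

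The closest results with more terms are the following.

- Del Hoyo and Trentinaglia [HT] show that ruths are equivalent to higher vector bundles equipped with a normal weakly flat cleavage, with weakly flat morphisms.
- Trentinaglia [T] attaches to a higher vector bundle a ruth that is well defined up to isomorphism. He also outlines, omitting many details, an equivalence of homotopy categories.
- Holtrop and Pedregal [HP] describe split ruths as functors into a higher groupoid of endomorphisms.

The purpose of this paper is to establish the following diagram for every $n\ge0$ and every higher Lie groupoid:

$$
\begin{array}{ccc}
\{\text{Reduced fat $n$-extensions}\}&\simeq&\{\text{Abstract $(n+1)$-term ruths}\}^{\mathrm{op}}\\
\downarrow&&\downarrow{\scriptstyle S}\\
\{\text{Fat $n$-extensions}\}&\simeq&\{\text{VB-$n$-groupoids}\}
\end{array}
$$

The rows are Theorems 5.2 and 5.5. For $n=1$ over a Lie groupoid they coincide and give Obster's theorem. We assume neither regularity of the complex nor the existence of a cleavage. We also determine how far $S$ is from an equivalence.

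- Its essential image consists of the bundles that admit a cleavage. In particular, a higher vector bundle with any cleavage has a normal weakly flat one (Theorem 6.1).
- Every VB-$n$-groupoid enters this image after adding a contractible summand (Corollary 3.6).
- For $n\ge2$ and a Lie group of positive dimension, no functor from VB-$n$-groupoids to abstract ruths is fully faithful (Proposition 6.2).

So the Serre–Swan conjecture fails if it is read as an equivalence of ordinary categories. It holds for homotopy categories (Theorem 3.5). That statement is the one announced in [T], and we give a full proof because we need a refinement of it. We do not treat PB-groupoids or the infinitesimal theory.

### Description of the work

An arrow of the classical fat groupoid is a linear trivialisation of a VB-groupoid over an arrow of $G$. We take as $k$-simplices the linear trivialisations over $k$-simplices of $G$, following the theory of simplicial fibre bundles [BGM]. Two things must be proved: that trivialisations exist, and that they form manifolds even where the differential changes rank.

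- Section 1 fixes notation, and Section 2 proves that trivialisations exist.
- Section 3 constructs $S$ and studies it up to homotopy.
- Section 4 defines fat $n$-extensions, and Section 5 proves the two equivalences.
- Section 6 treats cleavages and counterexamples.

## 1. Notation for higher vector bundles

### 1.1. Notation for higher groupoids

Manifolds are Hausdorff, second countable and of pure dimension. Vector bundles have constant finite rank. Throughout, $G$ is a higher Lie groupoid, that is, a simplicial manifold whose horn maps are surjective submersions. It is a Lie $d$-groupoid if these maps are diffeomorphisms above dimension $d$. Sections 1 and 2 hold for any simplicial manifold, in particular for $\Delta^k$.

We write $d_i,u_i,\theta^*$ for the structure maps, and embed $M=G_0$ in each $G_k$ by degeneracies. A simplex $g\in G_k$ is also a map $\Delta^k\to G$. Its vertices are $x_0,\dots,x_k$, and edges run from $x_0$ to $x_1$.

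Normalised chains and cochains are denoted $N_*$ and $N^*$, and $\Omega_k=N^*(\Delta^k)$. Let $\mathcal A$ be the algebra of normalised smooth cochains on $G$, with the cup product and $\delta=\sum(-1)^id_i^*$. Rescaling degree $k$ by $(-1)^{k(k-1)/2}$ gives the conventions of [O].

We use standard simplicial homotopy theory [GJ], including the Dold–Kan and Eilenberg–Zilber theorems and Moore's theorem that simplicial groups are Kan complexes.

### 1.2. Notation for VB-$n$-groupoids

Let $V$ be a simplicial vector bundle over $G$. Morphisms are smooth, linear and simplicial, and cover the identity. For a simplicial set $X$ over $G$, let $V(X)$ be the space of sections over $X$.

We call $V$ a *VB-$n$-groupoid* over $G$ if the restrictions $V_g\to V(\Lambda^k_i)$ are surjective for all $k\ge1$ and $g\in G_k$, and bijective for $k>n$. A *higher vector bundle* is a VB-$n$-groupoid for some $n$.

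Write $K_{k,i}\subset V_k$ for the kernels of these restrictions, and put $K_k=K_{k,0}$ and $K_0=V_0$. The *core* is the chain complex $E=(K_\bullet|_M,\partial=d_0)$. We write $\mathbf E$ for the simplicial bundle over $M$ that corresponds to a complex $E$ under Dold–Kan. Thus $V|_M=\mathbf E$.

If $X$ is built from a vertex by finitely many horn fillings, then $\dim V(X)$ is $\operatorname{rank}V_0$ plus the dimensions of the corresponding kernels. The horn $\Lambda^k_i$ is built in this way, by attaching the faces through $i$ in order of dimension. By induction on $k$, the $K_{k,i}$ are therefore subbundles, and

$$\operatorname{rank}K_{k,i}=\operatorname{rank}E_k,\qquad \operatorname{rank}V_k=\sum_j\tbinom kj\operatorname{rank}E_j.\tag{1.1}$$

In particular, bijectivity above dimension $n$ amounts to $E_k=0$ for $k>n$.

As in [HT], a *cleavage* is a family of subbundles $\Sigma_k\subset V_k$, $k\ge1$, with $\Sigma_k$ complementary to $K_{k,i}$ for every $i<k$. It is *normal* if it contains the degenerate simplices. It is *weakly flat* if, for $k\ge 2$, we have $d_0v\in\Sigma$ whenever $v\in\Sigma_k$ has zero first vertex and all front faces $v|_{[0,j]}$, $j>0$, and all faces $d_iv$, $i>0$, lie in $\Sigma$.

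Put $(V\otimes\Delta^1)_k=V_k\otimes\mathbb R[\Delta^1_k]$. A *homotopy* is a morphism $V\otimes\Delta^1\to W$. By linearity, being homotopic is an equivalence relation.

**Remark 1.1.** Let $C$ be an exact chain complex of finite-dimensional vector spaces in degrees $\ge0$. It is a sum of complexes $\mathbb R\xrightarrow{=}\mathbb R$, so the space of chain maps $C\to E_x$ is isomorphic to $\bigoplus_j\operatorname{Hom}(C_j/\ker\partial,E_{j,x})$. Its dimension depends only on the graded dimensions of $C$ and $E_x$. It vanishes if $C$ lives in degrees $\ge n$ and $E$ in degrees $\le n$.

### 1.3. The linear complex

For a vector bundle $U\to G_m$, let $N^m(V;U)$ be the space of bundle maps $V_m\to U$ that vanish on the degenerate simplices of $V$. With trivial line bundles as coefficients we get the *linear complex* $N(V)$. It is a right differential graded (dg) $\mathcal A$-module under the cup product.

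**Lemma 1.2.** *The functor $V\mapsto N^m(V;U)$ is exact on simplicial vector bundles. If $V$ is a higher vector bundle, every bundle map $K_m\to U$ extends to an element of $N^m(V;U)$.*

*Proof.* Since $N^m(V;U)=N^m(V)\otimes_{C^\infty(G_m)}\Gamma U$, we may take $U$ to be a trivial line bundle. Apply to a linear function on $V_m$ the operations $a\mapsto a-a\circ u_jd_{j+1}$, for $j=0,\dots,m-1$ in this order.

After step $j$ the function vanishes on the image of $u_j$. It still vanishes on the image of $u_l$ for $l<j$, because $u_jd_{j+1}u_l=u_lu_{j-1}d_j$. The composite is thus a natural projection of $\Gamma V_m^*$ onto $N^m(V)$, and it does not change the values on $K_m$. Both claims follow. ∎

## 2. Higher vector bundles over a simplex

### 2.1. Acyclic bundles

Call a simplicial vector bundle $Z$ *acyclic* if all restrictions $Z_g\to Z(\partial\Delta^k)$ are surjective. For a vector bundle $U\to G_m$, define

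$$I_m(U)_g=\{(z_\alpha)_{\alpha:[m]\to[k]}\mid z_\alpha\in U_{\alpha^*g},\ z_\alpha=0\text{ unless $\alpha$ is injective}\},$$

with $(\theta^*z)_\alpha=z_{\theta\alpha}$. This bundle is acyclic, and its core is $U|_M$ in degrees $m$ and $m+1$. Sending $\lambda$ to $v\mapsto(\lambda(\alpha^*v))_\alpha$ gives

$$N^m(V;U)=\operatorname{Hom}(V,I_m(U)).\tag{2.1}$$

By Lemma 1.2, $I_m(U)$ is *injective*: morphisms into it extend from any simplicial subbundle.

**Lemma 2.1.** *Let $Z$ be acyclic. Let $Z^{(m)}$ consist of the simplices whose faces of dimension $<m$ vanish, and put $U_m=Z^{(m)}_m$. There is an isomorphism $Z\cong\bigoplus_mI_m(U_m)$ taking $Z^{(p)}$ onto $\bigoplus_{m\ge p}I_m(U_m)$. Moreover, $Z$ is injective and its identity is homotopic to zero.*

*Proof.* Choosing the faces of a simplex in order of dimension shows inductively that the $U_m$ and $Z^{(m)}$ have constant ranks, with

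$$\operatorname{rank}Z_k=\sum_m\tbinom{k+1}{m+1}\operatorname{rank}U_m.\tag{2.2}$$

By (2.1), the identity of $U_m$ gives a morphism $Z^{(m)}\to I_m(U_m)$ with kernel $Z^{(m+1)}$. Extend it to $Z$. The sum of these extensions is injective and preserves the filtrations, so counting ranks proves the first claim.

The sum is finite in each level, so $Z$ is injective. Extending $(0,1):Z\oplus Z\to Z$ to $Z\otimes\Delta^1$ gives the homotopy. ∎

### 2.2. Quasi-isomorphisms

For related statements when $n=1$ and $n=2$, see [HO] and [R].

**Proposition 2.2.** *Let $\varphi:V\to W$ be a morphism of VB-$n$-groupoids that is a fibrewise quasi-isomorphism on cores. Then $\varphi$ is the component $V\to W$ of an isomorphism $V\oplus Z\cong W\oplus Z'$, where $Z,Z'$ are acyclic VB-$n$-groupoids. In particular, $\varphi$ is a homotopy equivalence.*

*Proof.* Put $W^I_g=W(\Delta^k\times\Delta^1)$. The prism is built from a vertex by horn fillings, so these spaces have constant dimension. Being kernels of bundle maps, they form a simplicial vector bundle. So does the mapping path space $X=V\times_WW^I$.

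As a map of simplicial sets, $\varphi$ is a fibrewise weak equivalence between Kan fibrations over $G$, hence a weak equivalence. The two endpoint maps $X\to V$ and $X\to W$ are therefore trivial Kan fibrations. They are surjective, and their kernels $Z,Z'$ are acyclic. The first map is split by constant paths, and the second splits because $Z'$ is injective.

Finally, the core of $W^I$ in degree $k$ consists of the chain maps from $N_*(\Delta^k\times\Delta^1,\Lambda^k_0\times\Delta^1)$ to the core of $W$. It vanishes for $k>n$ by Remark 1.1. Hence so do the cores of $Z$ and $Z'$. ∎

### 2.3. Trivialisations

**Proposition 2.3.** *Let $V$ be a VB-$n$-groupoid and $g\in G_k$. There is an isomorphism $\Delta^k\times\mathbf E_{x_0}\to g^*V$ over $\Delta^k$ that is the identity at the vertex $0$.*

*Proof.* The spaces $Y_q=V(\Delta^k\times\Delta^q)$ form a simplicial vector space. Each restriction $Y\to\mathbf E_{x_i}$ is a trivial Kan fibration, since $\{i\}\subset\Delta^k$ is anodyne. By Dold–Kan, the one for $i=0$ has a linear simplicial section.

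This section is a morphism from $T=\Delta^k\times\mathbf E_{x_0}$ to $g^*V$, and it is a quasi-isomorphism at every vertex. Proposition 2.2 over the base $\Delta^k$ gives $T\oplus Z\cong g^*V\oplus Z'$.

Since $T$ and $g^*V$ have the same ranks, so do $Z$ and $Z'$. The levels of $\Delta^k$ are finite sets, so (2.2) and Lemma 2.1 give $Z\cong Z'$.

Regard all these objects as presheaves of vector spaces on the category of simplices of $\Delta^k$. Morphisms between them are determined by levels $\le n$, so they form finite-dimensional spaces. The Krull–Schmidt theorem therefore lets us cancel $Z$, and $T\cong g^*V$. Composing with an automorphism of $\mathbf E_{x_0}$ makes the isomorphism the identity at $0$. ∎

## 3. Abstract representations up to homotopy

### 3.1. From ruths to higher vector bundles

As in [O], an *abstract $(n+1)$-term ruth* is a right dg $\mathcal A$-module $P$ that is finitely generated and projective as a graded module, and such that

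$$B:=P/P\mathcal A^{\ge1}=\Gamma E^*$$

for a chain complex $E$ of vector bundles in degrees $0,\dots,n$. We call $E$ its core.

Any $C^\infty(M)$-linear lift of $B$ to $P$ gives an isomorphism of graded modules $B\otimes_{C^\infty(M)}\mathcal A\cong P$, called a *splitting*. We filter $P$ by $\mathcal F^pP=P\mathcal A^{\ge p}$. Passing to graded pieces shows that a morphism of ruths is invertible exactly when it is invertible on cores.

The complexes $\operatorname{Hom}_{\mathcal A}$ carry the differential $d\xi=\delta\xi-(-1)^{|\xi|}\xi\delta$. For $X$ over $G$, put

$$L(X)=\operatorname{Hom}_{\mathcal A}(P,N^*(X)),\qquad S(P)_g=Z^0L(\Delta^k).$$

In a splitting, an element of $L^j(X)$ has one component for each nondegenerate $m$-simplex of $X$. That component lies in the fibre of $E_{m-j}$ at the last vertex of the simplex.

**Lemma 3.1.** *$S(P)$ is a VB-$n$-groupoid with core $E$, and it has a normal weakly flat cleavage.*

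*Proof.* The restriction $L(\Delta^k)\to L(\Lambda^k_i)$ is surjective. Its kernel consists of the components on the top simplex and on the $i$-th face. Up to signs and a shift, this kernel is a mapping cone.

For $i<k$ it is the cone of the identity of $E_{x_k}$. For $i=k$ it is the cone of the operator $R_1:E_{x_{k-1}}\to E_{x_k}$ by which the last edge acts. The operators $R_1$ are unital and multiplicative up to homotopy over 2-simplices [AC], so they are quasi-isomorphisms because $G$ is Kan.

The kernel is thus exact, and restriction is surjective on cocycles. For $i<k$, the top component identifies $K_{k,i}$ with $x_k^*E_k$. Hence the spaces $S(P)_g$ have constant dimension and form vector bundles. Over $x\in M$, the ideal $\mathcal A^{\ge1}$ acts by zero on $\Omega_k$, so the fibre is $\mathbf E_x$.

Let $\Sigma_k$ consist of the elements with zero top component. This is a normal cleavage. Suppose $\xi\in\Sigma_k$ has zero components on all front faces and on the faces $d_i$ with $i>0$. For $e\in\Gamma E_{k-1}^*$, evaluate $\delta(\xi e)=\xi(\delta e)$ on the top simplex. Only the component of $\xi$ on $d_0$ remains, so that component vanishes. This is weak flatness. ∎

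By the theorem of [HT] quoted in the introduction, $S(P)$ is a semi-direct product in their sense.

A simplex $v\in V_g$ gives a map $v^*:N(V)\to\Omega_k$. Sending $\iota$ to $v\mapsto v^*\iota$ gives a natural bijection

$$Z^0\operatorname{Hom}_{\mathcal A}(P,N(V))=\operatorname{Hom}(V,S(P)).\tag{3.1}$$

The inverse evaluates on top simplices.

The Kan condition on $G$ was used only to show that edges act by quasi-isomorphisms. The rest of this section therefore also applies over $\Delta^k$, to constant ruths and to ruths pulled back from $G$.

### 3.2. The filtration of the linear complex

Let $\mathcal F^pN(V)$ consist of the cochains that vanish over all simplices $\theta^*g$ with $\dim g<p$. These are subcomplexes, and $\mathcal F^pN^m(V)=0$ for $p>m$. Looking at front and back faces gives $\mathcal F^p\cdot\mathcal A^k\subset\mathcal F^{p+k}$. The next lemma is a smooth linear form of the computation behind the Serre spectral sequence.

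**Lemma 3.2.** *Let $V$ be a simplicial vector bundle that is trivial over every simplex, and let $E=N_*(V|_M)$. Then $\operatorname{gr}^0N(V)=\Gamma E^*$, and multiplication*

$$\mu:(\Gamma E^*\otimes_{C^\infty(M)}\mathcal A^p,\ \partial^*\otimes1)\to\operatorname{gr}^pN(V)$$

*is an injective quasi-isomorphism.*

*Proof.* Let $J_p\subset C^\infty(G_m)$ be the ideal defined by the same vanishing condition. There is an injection

$$J_p/J_{p+1}\to\bigoplus_{\sigma:[m]\twoheadrightarrow[p]}\mathcal A^p,\qquad a\mapsto(a\circ\sigma^*)_\sigma.$$

We claim that it is onto. Let $\alpha_\sigma$ be the smallest section of $\sigma$. For $b\in\mathcal A^p$, the function $b\circ\alpha_\sigma^*$ lies in $J_p$. Its $\tau$-component is $b$ if $\tau\alpha_\sigma=\mathrm{id}$, and zero otherwise. Since $\tau\alpha_\sigma=\mathrm{id}$ implies $\alpha_\tau\le\alpha_\sigma$, this system is unitriangular, which proves the claim.

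Define a simplicial vector bundle $R$ over the manifold $G_p$ by

$$R_{g,m}=\bigoplus_{\theta:[m]\to[p]}V_{\theta^*g}\Big/\bigoplus_{\theta\text{ not onto}}V_{\theta^*g}.$$

Tensor the isomorphism above with the projective module $\Gamma V_m^*$. The resulting isomorphisms are given by restricting cochains to $g^*V$, so they are cosimplicial. Normalisation is exact, and we obtain

$$\operatorname{gr}^pN(V)=\Gamma\big(N_*(R)^*\big)\otimes_{C^\infty(G_p)}\mathcal A^p.$$

For $p=0$ this is the first statement.

Under this identification, $\mu$ is induced by a bundle map $N_{q+p}(R)\to x_0^*E_q$. This map takes the front $q$-face on the summand where $\theta$ collapses $[0,q]$ to $0$, and it is zero on the other summands.

Trivialising $g^*V$ identifies $R_g$ with $\mathbf E_{x_0}\otimes(\mathbb R\Delta^p/\mathbb R\partial\Delta^p)$, and the bundle map with the Alexander–Whitney map. By Eilenberg–Zilber, it is a fibrewise surjective quasi-isomorphism. Its kernel is an exact complex of vector bundles that is bounded below, hence contractible. Dualising and tensoring with $\mathcal A^p$ proves the lemma. ∎

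A *model* of $V$ is a ruth $P$ with the same core as $V$, together with a dg module map $\iota:P\to N(V)$ inducing the identity of $\Gamma E^*$. Then $\operatorname{gr}\iota=\mu$. For example, the identity of $S(P)$ corresponds under (3.1) to a model $P\to N(S(P))$.

**Corollary 3.3.** *Let $V$ be a higher vector bundle and $Q$ a ruth.*

1. *A model $P\to N(V)$ is injective and induces a quasi-isomorphism $\operatorname{Hom}_{\mathcal A}(Q,P)\to\operatorname{Hom}_{\mathcal A}(Q,N(V))$.*
2. *Two morphisms $V\to S(Q)$ are homotopic exactly when their cocycles under (3.1) are cohomologous.*

*Proof.* Filter these complexes by their targets. The filtrations are finite in each degree, with graded pieces $\operatorname{Hom}_{C^\infty(M)}(Q/\mathcal F^1Q,\operatorname{gr}^p(-))$. As $Q/\mathcal F^1Q$ is a bounded complex of projective modules, (1) follows from Lemma 3.2.

For (2), put $X=\operatorname{Hom}_{\mathcal A}(Q,N(V))$ and $Y=\operatorname{Hom}_{\mathcal A}(Q,N(V\otimes\Delta^1))$. The projection $V\otimes\Delta^1\to V$ is a chain homotopy equivalence on cores. By the same argument, it induces a quasi-isomorphism $c:X\to Y$. The restriction $(e_0,e_1):Y\to X\oplus X$ is onto by Lemma 1.2, and $e_0c=e_1c=1$.

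Thus $e_0$ and $e_1$ agree in cohomology, so homotopic morphisms are cohomologous. Conversely, suppose $\xi_1=\xi_0+d\eta$. Choose $y$ restricting to $(0,\eta)$. Then $c\xi_0+dy$ is a homotopy. ∎

For semi-direct products over a Lie groupoid, compare (1) with the treatment of linear and projectable cochains in [HOS].

### 3.3. From higher vector bundles to ruths

The following induction is modelled on the construction of twisted tensor products [B].

**Proposition 3.4.** *Every VB-$n$-groupoid has a model.*

*Proof.* Put $B=\Gamma E^*$ and $P=B\otimes_{C^\infty(M)}\mathcal A$. Lift $B=\operatorname{gr}^0N(V)$ to $N(V)$ and extend $\mathcal A$-linearly to $\iota:P\to N(V)$. Any such lift has $\operatorname{gr}\iota=\mu$. It is therefore injective, with $\iota^{-1}(\mathcal F^p)=\mathcal F^pP$.

Choose a homogeneous dual basis $(e_l,\lambda_l)$ of $B$. The formula

$$De=\partial^*e\otimes1+(-1)^{|e|}\sum_le_l\otimes\delta\lambda_l(e)$$

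extends to a degree 1 operator on $P$ satisfying the Leibniz rule. The error $\epsilon=\delta\iota-\iota D$ is $\mathcal A$-linear, and $\epsilon(B)\subset\mathcal F^1$.

Suppose $\epsilon(B)\subset\mathcal F^p$ with $p\ge1$. From $\delta\epsilon+\epsilon D=-\iota D^2$ we get $D^2B\subset\mathcal F^pP$. Hence $\epsilon$ defines a cocycle in

$$\operatorname{Hom}_{C^\infty(M)}\big(B,\ \operatorname{gr}^pN(V)/\operatorname{im}\mu\big).$$

This complex is exact by Lemma 3.2. Since $B$ is projective, we find $\mathcal A$-linear maps $\eta:P\to\mathcal F^pN(V)$ of degree 0 and $\omega:P\to\mathcal F^pP$ of degree 1 such that, on $B$,

$$\epsilon\equiv\delta\eta-\eta D+\iota\omega\pmod{\mathcal F^{p+1}}.$$

Replace $(\iota,D)$ by $(\iota-\eta,D+\omega)$. The new error is $\epsilon-\delta\eta+\eta D-\iota\omega+\eta\omega$, which maps $B$ into $\mathcal F^{p+1}$.

Since $\epsilon(B)$ lies in degrees $\le n+1$, finitely many steps give $\epsilon=0$. Then $\iota D^2=\delta^2\iota=0$, so $D^2=0$. ∎

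### 3.4. Serre–Swan up to homotopy

The last sentence of the next theorem is the equivalence outlined in [T].

**Theorem 3.5.** *Let $P,Q$ be abstract $(n+1)$-term ruths.*

1. *The functor $S$ is faithful. Two maps $Q\to P$ are chain homotopic exactly when their images under $S$ are homotopic.*
2. *Every $\varphi:S(P)\to S(Q)$ is homotopic to some $S(\psi)$ that induces the same map on cores as $\varphi$. If $\varphi$ is invertible, then so is $\psi$.*
3. *Every VB-$n$-groupoid is homotopy equivalent to one of the form $S(P)$.*

*Thus $S$ induces an anti-equivalence of homotopy categories.*

*Proof.* Let $\iota:P\to N(S(P))$ be the canonical model. Under (3.1), $S(\psi)$ corresponds to $\iota\psi$. So (1) is Corollary 3.3.

By the same corollary, the cocycle of $\varphi$ has the form $\iota\psi+d\eta$. As $\iota$ is bijective on $\operatorname{gr}^0$, we can write $\eta=\iota\eta_0+\eta_1$ with $\eta_1$ taking values in $\mathcal F^1$. Replacing $\psi$ by $\psi+d\eta_0$ proves (2).

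A model of $V$ gives a morphism $V\to S(P)$ that is the identity on cores. So (3) follows from Propositions 3.4 and 2.2. ∎

**Corollary 3.6.** *For every VB-$n$-groupoid $V$ there are an acyclic VB-$n$-groupoid $Z$ and an abstract $(n+1)$-term ruth $P$ with $V\oplus Z\cong S(P)$.*

*Proof.* Propositions 3.4 and 2.2 and Lemma 2.1 give $V\oplus Z\cong S(P)\oplus\bigoplus_{m<n}I_m(U_m)$. Adding bundles $I_m(U_m')$ to both sides, we may assume that each $U_m$ is trivial. Finally $I_m(\mathbb R)=S(P_m)$, where $P_m$ is free on a generator $e$ of degree $m$ and on $\delta e$. ∎

## 4. The fat extension of a higher vector bundle

### 4.1. The fat groupoid

A morphism $a$ of simplicial vector bundles over $\Delta^k$ has a component $a_\theta$ for each $\theta:[m]\to[k]$. We write $a|_\theta$ for its pullback to $\Delta^m$, and $a_{(i)}$ for the chain map that it induces at the vertex $i$. Put

$$\operatorname{Hom}_k(E_x,E'_y)=\operatorname{Hom}(\Delta^k\times\mathbf E_x,\ \Delta^k\times\mathbf E'_y).$$

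We regard chain maps as constant elements of this space. The *bundle of invertible homotopies* of $E$ has fibres

$$(H_k)_x=\{h\in\operatorname{Hom}_k(E_x,E_x)\mid h\text{ is invertible and }h_{(0)}=1\}.$$

The *fat groupoid* of a VB-$n$-groupoid $V$ is

$$\widehat V_k=\{(g,f)\mid g\in G_k,\ \ f:\Delta^k\times\mathbf E_{x_0}\xrightarrow{\sim}g^*V,\ \ f_{(0)}=1\},$$

with structure maps

$$\theta^*f=f|_\theta\circ f_{(\theta(0))}^{-1}.\tag{4.1}$$

Thus $H$ is the fat groupoid of $\mathbf E\to M$. The group $H_k$ acts on $\widehat V_k$ from the right by composition.

**Proposition 4.1.** *Each $H_k$ is a bundle of Lie groups, and $\widehat V_k\to G_k$ is a principal $H_k$-bundle. The relative horn maps of $\widehat V\to G$ are surjective submersions, and they are diffeomorphisms above dimension $n$. So if $G$ is a Lie $d$-groupoid, then $\widehat V$ is a Lie $\max(n,d)$-groupoid.*

*Proof.* Fix a vertex $i$, and let $X$ be $\Delta^k$ or $\Lambda^k_i$. Let $T(X)_g$ be the affine space of morphisms $X\times\mathbf E_{x_i}\to g^*V|_X$ that are the identity at $i$. It contains an isomorphism by Proposition 2.3.

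Once $g^*V$ is trivialised, such morphisms are chain maps $N_*(\mathbb RX\otimes\mathbf E_{x_i})\to E_{x_i}$. They are therefore the same as their truncations to levels $\le n+1$. So $T(X)_g$ is the solution set of finitely many linear equations depending smoothly on $g$. The higher components depend smoothly on the truncation, by unique horn filling in $V$.

The direction of $T(X)_g$ is the space of chain maps to $E_{x_i}$ from the exact complex $N_*((\mathbb RX/\mathbb R\{i\})\otimes\mathbf E_{x_i})$. By Remark 1.1, its dimension is independent of $g$. Hence $T(X)\to G_k$ is a smooth affine bundle.

A morphism that is invertible in levels $\le n$ is injective in every level, and so it is invertible by (1.1). The invertible elements therefore form an open subset $T(X)^\times$. For $i=0$ we have $T(\Delta^k)^\times=\widehat V_k$. This gives the smooth structures and shows that $\widehat V_k\to G_k$ is a surjective submersion. The action is principal because $(f,f')\mapsto f^{-1}f'$ is smooth.

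Now renormalise trivialisations at the vertex $i$, which lies in every face of $\Lambda^k_i$. The relative horn map becomes the restriction $T(\Delta^k)^\times\to T(\Lambda^k_i)^\times$.

Moore's theorem for the simplicial vector space $\operatorname{Hom}_\bullet(E_{x_i},E_{x_i})$ shows that $T(\Delta^k)\to T(\Lambda^k_i)$ is a surjective affine map, hence a submersion. Moore's theorem for its simplicial group of units shows that the horn map is onto. For $k>n$ the horn map is injective, by Remark 1.1 applied to $N_*((\mathbb R\Delta^k/\mathbb R\Lambda^k_i)\otimes\mathbf E_{x_i})$. ∎

### 4.2. Fat $n$-extensions

Let $F$ be a simplicial manifold with $F_0=M$. A *chain complex representation* of $F$ on $E$ assigns smoothly to each edge $f$ a chain isomorphism $\rho(f):E_{x_0}\to E_{x_1}$, with $\rho(d_1f)=\rho(d_0f)\rho(d_2f)$ on $F_2$. For $f\in F_k$, let $\rho_i(f)$ be its value on the edge $(0,i)$. Then

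$$\rho_j(\theta^*f)\,\rho_{\theta(0)}(f)=\rho_{\theta(j)}(f).\tag{4.2}$$

**Definition 4.2.** Let $E$ be a chain complex of vector bundles over $M$ in degrees $0,\dots,n$. A *fat $n$-extension* of $G$ over $E$ consists of a map of simplicial manifolds $F\to G$ with $F_0=M$, a chain complex representation $\rho$ of $F$ on $E$, and principal $H_k$-bundle structures on the maps $F_k\to G_k$, with moment map $x_0$. We require

$$\rho_j(fh)=\rho_j(f)\,h_{(j)},\qquad \theta^*(fh)=\theta^*f\cdot\big(\rho_i(f)\,(\theta^*h)\,\rho_i(f)^{-1}\big),\quad i=\theta(0).\tag{4.3}$$

By (4.1) and Proposition 4.1, $\widehat V$ is a fat $n$-extension with $\rho_i(f)=f_{(i)}$. In any fat $n$-extension, acting on totally degenerate simplices identifies $H$ with $F|_M$, so there is a sequence $1\to H\to F\to G\to1$.

**Example 4.3.** If $G$ is a Lie $n$-groupoid, then $TG$ is a VB-$n$-groupoid. So $\widehat{TG}$ is a canonical Lie $n$-groupoid acting strictly on the tangent complex. For $n=1$ it is the jet groupoid $J^1G$.

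### 4.3. From fat extensions to higher vector bundles

For a fat $n$-extension $F$, form the associated bundles

$$V(F)_k=(F_k\times_M\mathbf E_k)/H_k,\qquad [fh,v]=[f,h_{\mathrm{id}}v].$$

Local sections of $F_k\to G_k$ identify them with $x_0^*\mathbf E_k$, so they are vector bundles. Define

$$\theta^*[f,v]=[\theta^*f,\ \rho_{\theta(0)}(f)\,\theta^*v].$$

**Proposition 4.4.** *$V(F)$ is a VB-$n$-groupoid with core $E$. There is a canonical $H$-equivariant isomorphism $F\to\widehat{V(F)}$ of simplicial manifolds over $G$ that intertwines the representations.*

*Proof.* Put $i=\theta(0)$. Using (4.3) and $\theta^*h=h|_\theta h_{(i)}^{-1}$, we get for every $w$

$$[\theta^*(fh),\rho_i(fh)w]=[\theta^*f,\rho_i(f)h_\theta w].\tag{4.4}$$

Taking $w=\theta^*v$ shows that the structure maps are well defined, since $h_\theta\theta^*=\theta^*h_{\mathrm{id}}$. They compose correctly by (4.2). The map $v\mapsto[x,v]$ identifies $\mathbf E_x$ with the fibre over $x\in M$.

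For $f\in F_k$ over $g$, put $\tilde f_\theta(w)=[\theta^*f,\rho_{\theta(0)}(f)w]$. By (4.2), $\tilde f$ is a trivialisation of $g^*V(F)$ with $\tilde f_{(j)}=\rho_j(f)$. The horn conditions can be checked over each simplex, so $V(F)$ is a VB-$n$-groupoid.

The map $f\mapsto\tilde f$ is simplicial by (4.2) and equivariant by (4.4). As a map of principal bundles, it is a diffeomorphism in each level. ∎

**Remark 4.5.** Let $n=1$ and let $G$ be a Lie groupoid. A trivialisation over an arrow $g$ is then a linear section of the source map of $V_g$ whose composite with the target map is invertible. So $\widehat V$ is the nerve of the fat groupoid of [GM], and $H_1=\{h:E_0\to E_1\mid1+\partial h\text{ is invertible}\}$.

The edges $(0,j)$ identify $H_k$ with the $k$-th fibre power of $H_1$. In these coordinates, the first condition in (4.3) says that $\rho$ restricts to the canonical representation of $H_1$. The second says that conjugation by $f$ on $H_1$ equals conjugation by $\rho(f)$. These are the two axioms of a fat extension in [O].

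## 5. Functorial aspects

### 5.1. Morphisms of fat extensions

As in [O], morphisms are comparison maps.

**Definition 5.1.** A *morphism* $F\to F'$ of fat $n$-extensions assigns to each $(f,f')\in F_k\times_{G_k}F'_k$ an element $c(f,f')\in\operatorname{Hom}_k(E_{x_0},E'_{x_0})$, with smooth components. It must be *invariant* and *multiplicative*:

$$c(fh,f'h')=h'^{-1}c(f,f')\,h,\qquad c(\theta^*f,\theta^*f')=\rho_i(f')\,c(f,f')|_\theta\,\rho_i(f)^{-1},$$

where $i=\theta(0)$. Composition is $(c'c)(f,f'')=c'(f',f'')\,c(f,f')$, which does not depend on the choice of $f'$.

Let $\alpha:F\to F'$ be an equivariant isomorphism as in Proposition 4.4. By (4.3), the equation $\alpha(f)=f'\cdot c(f,f')$ defines an invertible morphism $c$. The identity morphism is the case $\alpha=1$.

**Theorem 5.2.** *For every higher Lie groupoid $G$ and every $n\ge0$, the functor*

$$\{\text{VB-$n$-groupoids}\}\to\{\text{Fat $n$-extensions}\},\qquad V\mapsto\widehat V,\qquad c_\varphi(f,f')=f'^{-1}\circ g^*\varphi\circ f,$$

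*is an equivalence of categories.*

*Proof.* By (4.1), $c_\varphi$ is a morphism, and the assignment respects composition and identities. It is faithful because each $\widehat V_k\to G_k$ is onto. It is essentially surjective by Proposition 4.4.

Given $c:\widehat V\to\widehat V'$, define $\varphi^g=f'\,c(f,f')\,f^{-1}:g^*V\to g^*V'$. By invariance this does not depend on $f$ and $f'$. Using local sections, we see that it depends smoothly on $g$. Multiplicativity and (4.1) give $\varphi^{\theta^*g}=\varphi^g|_\theta$. So the top components of the $\varphi^g$ form a morphism $\varphi$ with $g^*\varphi=\varphi^g$, and $c_\varphi=c$. ∎

### 5.2. Reduced fat extensions

Over $\Delta^k$ we have $S(E_x^*\otimes\Omega_k)=\Delta^k\times\mathbf E_x$. Call $a\in\operatorname{Hom}_k(E_x,E'_y)$ *reduced* if $a=S(a^\sharp)$ for a dg $\Omega_k$-module map

$$a^\sharp:E'^*_y\otimes\Omega_k\to E_x^*\otimes\Omega_k.$$

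The map $a^\sharp$ is unique because $S$ is faithful. Smoothness of a reduced family refers to $a^\sharp$. Reduced elements include the chain maps, and they are closed under composition, inverses and pullback. Let $H^{\mathrm{red}}_k\subset H_k$ consist of the reduced elements.

For a ruth $P$ and $g\in G_k$, put $P_g=P\otimes_{\mathcal A}\Omega_k$, so that $S(P_g)=g^*S(P)$. Let $\widehat P_k\subset\widehat{S(P)}_k$ consist of the trivialisations $f=S(f^\sharp)$ induced by isomorphisms $f^\sharp:P_g\to E^*_{x_0}\otimes\Omega_k$. These form a simplicial subset.

**Lemma 5.3.** *Each $H_k^{\mathrm{red}}$ is a bundle of Lie groups, and $\widehat P_k\to G_k$ is a principal $H^{\mathrm{red}}_k$-bundle.*

*Proof.* The fibres are nonempty, by Proposition 2.3 and Theorem 3.5(2) over $\Delta^k$.

The dg module maps $P_g\to E^*_{x_0}\otimes\Omega_k$ that are the identity at $0$ form an affine space. Its direction is the space of degree 0 cocycles in

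$$E^*_{x_0}\otimes\ker\big(L(\Delta^k)\to L(\{0\})\big).$$

This is a bounded complex of vector bundles over $G_k$. It is exact by the proof of Lemma 3.1, since $\Delta^k$ is built from $\{0\}$ by horn fillings. So the affine spaces form a smooth affine bundle, in which invertibility is an open condition.

The same argument over $M$ applies to $H_k^{\mathrm{red}}$. The action is principal because division is smooth. ∎

**Definition 5.4.** *Reduced fat $n$-extensions* and their morphisms are defined as in Definitions 4.2 and 5.1, with $H^{\mathrm{red}}$ in place of $H$ and with $c$ taking reduced values.

**Theorem 5.5.** *For every higher Lie groupoid $G$ and every $n\ge0$, the functor*

$$\{\text{Abstract $(n+1)$-term ruths}\}^{\mathrm{op}}\to\{\text{Reduced fat $n$-extensions}\},\qquad P\mapsto\widehat P,\qquad\psi\mapsto c_{S(\psi)},$$

*is an equivalence of categories.*

*Proof.* The module $P$ is the module of smooth simplicial sections of $g\mapsto P_g$. This holds by definition for $P=\mathcal A$, and it passes to shifts, finite sums and graded summands.

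A morphism $c:\widehat P\to\widehat Q$ gives maps $(f^\sharp)^{-1}c(f,f')^\sharp f'^\sharp:Q_g\to P_g$. As in Theorem 5.2, they are independent of choices, smooth, and compatible with all $\theta$. They therefore come from a unique morphism $Q\to P$. So the functor is fully faithful.

Now let $F$ be a reduced fat $n$-extension. Define its *invariant complex* $P$ to consist of the smooth families $\omega(f)\in E^*_{x_0}\otimes\Omega_k$, indexed by $k\ge0$ and $f\in F_k$, such that

$$\omega(fh)=h^\sharp\omega(f),\qquad\omega(f)|_\theta=\rho_{\theta(0)}(f)^\sharp\,\omega(\theta^*f).\tag{5.1}$$

It is graded by the degree of its values. It is a dg $\mathcal A$-module with the pointwise differential and $(\omega a)(f)=\omega(f)\,g^*a$. We show that it is a ruth.

Form the simplicial bundle $\mathcal P$ associated with $F$ and the fibre $E^*\otimes\Omega_\bullet$, as in Section 4.3. Then $P^q$ is the space of simplicial sections of $\mathcal P^q$. Over each simplex, $\mathcal P^q$ is isomorphic to a sum of bundles $I_j(\mathbb R)$, so it is acyclic.

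The elements of $\mathcal P^q_p$ with zero faces are those of the form $e\otimes t$, where $e\in E^*_{q-p}$ and $t$ is the top cochain of $\Delta^p$. Positive degree cochains annihilate $t$, and $a\,t=a(0)t$ for $a\in\Omega^0_p$. Therefore

$$h^\sharp(e\otimes t)=h^\sharp(e\otimes1)\,t=h_{(0)}^\sharp e\otimes t=e\otimes t.$$

So the bundle $U_p$ of Lemma 2.1 is canonically $x_0^*E^*_{q-p}$.

Filter $P$ by vanishing on simplices of dimension $<p$. By Lemma 2.1 and (2.1), $\operatorname{gr}^pP^q$ is the space of sections of $U_p$ that vanish on degenerate simplices. Thus $\operatorname{gr}^0P=\Gamma E^*$, and multiplication $\Gamma E^*\otimes_{C^\infty(M)}\mathcal A^p\to\operatorname{gr}^pP$ is bijective. The filtration is finite in each degree. Any lift of $\Gamma E^*$ therefore gives $P\cong\Gamma E^*\otimes_{C^\infty(M)}\mathcal A$, and $P$ is a ruth with core $E$.

Evaluation at $f$ defines a dg module map $f^\sharp:P_g\to E^*_{x_0}\otimes\Omega_k$. At the vertex $j$ it equals $\rho_j(f)^\sharp$, so it gives an element of $\widehat P_k$. By (5.1), the resulting map $F\to\widehat P$ is equivariant and simplicial, and it intertwines the representations. Hence it is an isomorphism. ∎

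The inclusion $\widehat P\subset\widehat{S(P)}$ shows that $S$ corresponds to extending the structure group from $H^{\mathrm{red}}$ to $H$. This completes the diagram in the introduction.

## 6. Cleavages and comments on the correspondences

### 6.1. The essential image

Call $\widehat V$ *reducible* if it is obtained from a reduced fat extension by extending the structure group.

**Theorem 6.1.** *For a VB-$n$-groupoid $V$, the following are equivalent:*

1. *$V$ has a cleavage;*
2. *$V$ has a normal weakly flat cleavage;*
3. *$V\cong S(P)$ for an abstract ruth $P$;*
4. *$\widehat V$ is reducible.*

*The ruth in (3) is unique up to isomorphism.*

*Proof.* Theorems 5.2 and 5.5 give (3)⇔(4), and Lemma 3.1 gives (3)⇒(2)⇒(1). Uniqueness is Theorem 3.5(2), and is also contained in [T]. It remains to prove (1)⇒(3).

Let $\Sigma$ be a cleavage. Choose a model $\pi:P\to N(V)$ and a splitting of $P$. We will change $\pi$ by a coboundary so that the corresponding morphism $V\to S(P)$ becomes invertible.

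An element $\xi$ of degree $j$ in $\operatorname{Hom}_{\mathcal A}(P,N(V))$ is a family $\xi_m\in N^m(V;x_m^*E_{m-j})$. Suppose $w\in V_m$ has $d_mw=0$. Then all its proper front faces vanish, and so

$$(d\xi)_m(w)=\sum_{l<m}(-1)^l\xi_{m-1}(d_lw)-(-1)^j\partial\xi_m(w).\tag{6.1}$$

*Step 1: transport to the last vertex.* This is a variant of the push-forwards of [HT]. For $g\in G_m$, define simplices by listing vertices of $g$:

$$g^i=g(0,\dots,i-1,m,\dots,m)\in G_m,\qquad \gamma^i=g(0,\dots,i,m,\dots,m)\in G_{m+1}.$$

Thus $g^m=g$ and $g^0=x_m$. For $i<m$ we have $d_i\gamma^i=g^i$ and $d_{i+1}\gamma^i=g^{i+1}$.

Let $v\in K_m$ lie over $g$, and put $v^m=v$. For $m\ge1$ put $y=d_0v\in K_{m-1}$. All faces of $y$ vanish. We construct $v^i\in K_m$ over $g^i$ and $w^i(v)\in\Sigma_{m+1}$ over $\gamma^i$, for $0\le i<m$, by induction on $m$ and descending induction on $i$. They will depend smoothly and linearly on $v$ and satisfy

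$$d_0v^i=y^{\max(i-1,0)}.\tag{6.2}$$

Let $w^i(v)$ be the unique filler in $\Sigma$ of the $i$-th horn with faces

$$d_{i+1}w^i=v^{i+1},\qquad d_0w^i=w^{i-1}(y)\ \text{ if }i\ge1,\qquad d_lw^i=0\ \text{ for }l\notin\{0,i,i+1\}.$$

These faces are compatible. Indeed, the only possibly nonzero face of $v^{i+1}$ is $d_0v^{i+1}=y^i$. For $i\ge1$, the only possibly nonzero faces of $w^{i-1}(y)$ are the $i$-th, which is $y^i$, and the $(i-1)$-th, which is $y^{i-1}$.

Put $v^i=d_iw^i(v)$. The simplicial identities give $d_lv^i=0$ for $l>0$. They also give $d_0v^i=d_{i-1}w^{i-1}(y)=y^{i-1}$ for $i\ge1$, and $d_0v^0=d_0v^1=y^0$. This is (6.2).

*Step 2: the map $v\mapsto v^0$ is injective.* This is clear for $m=0$. Let $m\ge1$ and suppose $v^0=0$. Then $y^0=0$ by (6.2), so $y=0$ by induction. If $v^i=0$ for some $i<m$, it follows that $w^i(v)\in\Sigma_{m+1}\cap K_{m+1,i+1}$. This intersection is zero because $i+1<m+1$. So $v^{i+1}=0$, and eventually $v=0$.

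*Step 3: changing the model.* For $v\in K_m$, put

$$\eta_m(v)=\sum_{i=0}^{m-1}(-1)^i\pi_{m+1}(w^i(v)),$$

so that $\eta_0=0$. By Lemma 1.2, these maps extend to an element $\eta$ of degree $-1$ in $\operatorname{Hom}_{\mathcal A}(P,N(V))$. Since $d\pi=0$, equation (6.1) applied to $w^i(v)$ reads

$$\partial\pi_{m+1}(w^i(v))=\pi_m(w^{i-1}(y))+(-1)^i\big(\pi_m(v^i)-\pi_m(v^{i+1})\big),$$

where the first term on the right is absent for $i=0$. Take the alternating sum. As $\pi$ is the identity on cores, $\pi_m(v^0)=v^0$, and we get

$$\partial\eta_m(v)=-\eta_{m-1}(d_0v)+v^0-\pi_m(v).$$

By (6.1), this says that $(\pi+d\eta)_m(v)=v^0$ on $K_m$.

Let $\varphi:V\to S(P)$ correspond to the cocycle $\pi+d\eta$. We show that it is injective by induction on the level. If $\varphi(v)=0$, then all faces of $v$ vanish by induction, so $v\in K_m$. The top component of $\varphi(v)$ is then $v^0$, and Step 2 gives $v=0$. By (1.1), $\varphi$ is an isomorphism. ∎

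### 6.2. Two terms versus three

We finish by showing that the two rows of our diagram separate at $n=2$. We claim no priority for items (2) and (3) below; compare the discussions of cleavages and morphisms in [HT] and [T].

**Proposition 6.2.**

1. *For $n\le1$, the functor $S$ is an anti-equivalence and $H^{\mathrm{red}}=H$.*
2. *For $n\ge2$, the functor $S$ is not full if $G$ has a nondegenerate edge.*
3. *For $n\ge2$ and $G$ the circle group, $S$ is not essentially surjective.*
4. *For $n\ge2$ and $G$ a Lie group of positive dimension, no covariant or contravariant functor from VB-$n$-groupoids to abstract ruths is fully faithful.*

*Proof.* (1) Any complement of $K_1$, together with $\Sigma_k=V_k$ for $k\ge2$, is a cleavage. So $S$ is essentially surjective. In the proof of Theorem 3.5(2), the module $Q$ is now generated in degrees $\le1$, and $\eta$ has degree $-1$. Since $N^0(S(P))=P^0$, the map $\eta$ takes values in $P$. So $S$ is full. Fullness over $\Delta^k$ gives $H^{\mathrm{red}}=H$.

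(2) The bundle $I_1(\mathbb R)=S(P_1)$ is a VB-2-groupoid. By (2.1), its endomorphism algebra is $C^\infty(G_1)$. The endomorphisms of $P_1$ are the maps $e\mapsto ea$ with $a\in C^\infty(M)$. They give only the functions $a\circ x_1$.

(3) When $M$ is a point, $S(P)_1\cong x_0^*E_0\oplus x_1^*E_1$ is a trivial vector bundle. If $U$ is the Möbius bundle, then $I_1(U)_1=U$ is not trivial.

(4) Let $\psi$ be an endomorphism of a ruth $P$, with any number of terms. As $M$ is a point, $P/\mathcal F^1P$ is finite-dimensional. Let $\chi$ be the characteristic polynomial of $\psi$ on this space. Then $\chi(\psi)$ raises the filtration, so it is nilpotent because $P$ is finitely generated.

Thus $\psi$ satisfies a nonzero polynomial, and $\psi^k=\psi^{k+1}\psi'$ for some $k\ge0$ and some endomorphism $\psi'$. This property involves only composition. A fully faithful functor would transfer it to the commutative monoid $\operatorname{End}I_1(\mathbb R)=C^\infty(G_1)$.

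But $a^k=a^{k+1}a'$ forces $aa'=1$ wherever $a\ne0$. This is impossible if $a$ vanishes at a limit of points where it does not vanish, and such functions exist because $\dim G_1>0$. ∎
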